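\documentclass[english]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Compressed sensing photoacoustic tomography reduces to Fourier sampling by orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In photoacoustic tomography (PAT), the initial pressure of an acoustic wave is recovered from boundary measurements. Alberti, Campodonico and Santacesaria proved that in the disk, the ball and the square each suitably chosen sensor determines a whole row of generalised Fourier coefficients of the unknown. This reduces compressed sensing PAT to a problem with undersampled Fourier data. We give a short and elementary proof of their theorem. In a bounded domain, one explicit integral operator turns the recorded signal into an orthogonal series, from which the coefficients are read off. The theory of Riesz bases, the spacing of the zeros of Bessel functions and the inversion of a frame operator are not needed. The formulae hold for the shortest possible measuring time, and the stability estimates follow with better constants.
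\end{abstract}

\noindent\textbf{Keywords:} Photoacoustic tomography, compressed sensing, wave equation, transmutation operators, Fourier--Bessel series.

\section{Introduction}

\subsection{Physical principles}
Photoacoustic tomography (PAT) uses sound to image the absorption of light. A laser pulse heats the tissue, and the resulting rise in pressure launches an ultrasonic wave, which is recorded on a surrounding surface. The image sought is the pressure at the initial time. We refer to \cite{KK} for a survey.

\subsection{Mathematical models}
Let $\Omega\subseteq\R^d$ be a bounded domain, $\Gamma\subseteq\partial\Omega$ the acquisition surface and $f\in H^1_0(\Omega)$ the initial pressure. The wave $p$ is the finite energy solution of
\[
\partial_{tt}p=\Delta p,\qquad p(\cdot,0)=f,\qquad \partial_tp(\cdot,0)=0.
\]
In the \emph{free-space model}, $f$ is extended by zero, the equation holds in $\R^d$, and the datum is $g=p|_{\Gamma\times[0,+\infty)}$. In the \emph{bounded domain model}, the equation holds in $\Omega$ with $p=0$ on $\partial\Omega$, and the datum is the outer normal derivative $g=\partial_\nu p|_{\Gamma\times[0,T]}$.

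\subsection{Compressed sensing in PAT}\label{sub:cs}
To shorten the acquisition, compressed sensing (CS) schemes such as \cite{Arridge,Sandbichler} record only a few averages
\[
g_l(t)=(g(\cdot,t),\Phi_l)_{L^2(\Gamma)}
\]
against sensors $\Phi_l\in L^2(\Gamma)$, and rely on sparsity to make up for the missing data. The main result of Alberti, Campodonico and Santacesaria \cite[Meta-theorem]{ACS} connects these data with the best understood setting of CS. For suitable sensors, each $g_l$ determines a row of coefficients of $f$ in a basis of Dirichlet eigenfunctions. This holds for the 2D disk and the 3D ball in both models, and for the 2D square, observed from one or two sides, in the bounded domain model.

For the free-space model, the authors of \cite{ACS} quote a formula of Agranovsky and Kuchment \cite{AK} and derive a second one by plane wave expansions. In the bounded domain model $g_l$ is a nonharmonic cosine series, and they show that the cosines form a Riesz sequence. In the disk and the ball this uses Ingham's inequality \cite{Ingham}, a monotonicity theorem for the gaps between zeros of Bessel functions \cite{EL}, and the fact that a lower Riesz bound for exponentials implies an upper one. In the square it uses a perturbation theorem for Riesz bases \cite{HV}. The coefficients are then obtained by inverting the frame operator. Related spectral arguments for balls appear in \cite[Chapter~7]{KL} and, recently, in \cite{Wei}. A different reconstruction method for rectangles is given in \cite{KHC}.

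\subsection{Main contribution}\label{sub:main}
We use the sensors of \cite{ACS}. Separation of variables gives the following orthonormal bases $\{\Phi_l\}_{l\in\N_+}$ of $L^2(\Gamma)$ and $\{\varphi_{n,l}\}_{n,l\in\N_+}$ of $L^2(\Omega)$. The functions $\varphi_{n,l}$ are smooth on $\overline\Omega$, vanish on $\partial\Omega$ and satisfy
\begin{equation}\label{eq:trace}
-\Delta\varphi_{n,l}=\lambda_n^2\varphi_{n,l}\quad\text{in }\Omega,\qquad
\partial_\nu\varphi_{n,l}=c_n\Phi_l\quad\text{on }\Gamma.
\end{equation}
Since $l$ is fixed in each argument, we omit it from $\lambda_n$, $c_n$ and $\mu$.
\begin{itemize}
\item \emph{The unit disk and ball}: $d\in\{2,3\}$ and $\Gamma=\mathbb S^{d-1}$. Let $\{\Phi_l\}_l$ be any orthonormal basis of spherical harmonics (for $d=2$, the functions $e^{\pm iq\theta}/\sqrt{2\pi}$). If $\Phi_l$ has degree $q$, set $\mu=q+\frac d2-1\ge0$. Then $\lambda_n$ is the $n$th positive zero of the Bessel function $J_\mu$, and
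\[
\varphi_{n,l}(r\omega)=\frac{\sqrt2}{J_\mu'(\lambda_n)}\,r^{1-d/2}J_\mu(\lambda_nr)\,\Phi_l(\omega),\qquad c_n=\sqrt2\,\lambda_n.
\]
\item \emph{The square}: $\Omega=(0,1)^2$ and $\Gamma=\{1\}\times[0,1]$. Here $\Phi_l=\sqrt2\sin(l\pi x_2)$, and
\[
\varphi_{n,l}(x)=2\sin(n\pi x_1)\sin(l\pi x_2),\qquad \lambda_n=\pi\sqrt{n^2+l^2},\qquad c_n=(-1)^n\sqrt2\,n\pi.
\]
\end{itemize}
We write $f_{n,l}=(f,\varphi_{n,l})_{L^2(\Omega)}$.

\begin{Theorem}\label{thm:main}
Consider the disk or the ball in either model, or the square in the bounded domain model. In the bounded domain model, let $T\ge1$. For every $l$ there is an explicit linear map, given by \eqref{eq:Rfree}, \eqref{eq:Rball} or \eqref{eq:Rsquare}, such that
\[
R_l\colon g_l\longmapsto(f_{n,l})_{n\in\N_+}\qquad\text{for all }f\in H^1_0(\Omega).
\]
If the square is also observed from the side $[0,1]\times\{1\}$, the sines on the two sides form an orthonormal basis of $L^2(\Gamma)$, and the $l$th sensor on the second side yields $(f_{l,n})_{n\in\N_+}$ by the same map.

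In the bounded domain model the reconstruction is stable:
\begin{align*}
\sum_n\lambda_n^2|f_{n,l}|^2&\le\frac1{T-1}\,\|g_l\|^2_{L^2(0,T)}&&\text{in the disk and the ball, for }T>1,\\
\sum_n(n\pi)^2|f_{n,l}|^2&\le\cosh^2(\pi l)\,\|g_l\|^2_{L^2(0,1)}&&\text{in the square.}
\end{align*}
\end{Theorem}

This contains the Meta-theorem of \cite{ACS} in all its cases. There, $\hat f\in L^1(\R^d)$ is assumed in free space, and the reconstruction in a bounded domain requires $T\ge1.01$ for the disk, $T>1$ for the ball and $T\ge1$ for the square.

The simplification comes from one observation. The functions $\cos(\lambda_nt)$ need not be orthogonal, but the eigenfunctions with the same frequencies are, and \emph{an explicit integral operator, independent of $n$, sends each cosine to a multiple of the profile of the corresponding eigenfunction}. Applied to $g_l$, this operator produces an orthogonal series. No information on the position of the $\lambda_n$ is required.

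The ingredients are classical, and our contribution is their use in this problem. The two operators come from Poisson's integral and from a special case of Sonine's second finite integral \cite[\S3.3, \S12.13]{Watson}. They are transmutation operators, a standard tool in Sturm--Liouville theory \cite{Marchenko} that is also used in control and inverse problems for waves \cite{BT,Fardigola}. The free-space argument is that of \cite{AK}, and Lemma~\ref{lem:rellich} is the Rellich multiplier estimate of control theory \cite{Lions}, in the form due to Komornik \cite{Komornik}. We prove all of these below.

\subsection{Structure of the paper}
The whole proof of Theorem~\ref{thm:main} is contained in Section~\ref{sec:free} (free space) and Section~\ref{sec:bounded} (bounded domains). Section~\ref{sec:conclusions} has some closing comments. Appendix~\ref{app}, on which the proof does not depend, recovers two supplementary results of \cite{ACS} and proves the stability estimate conjectured there.

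\section{Free-space model for PAT}\label{sec:free}

The disk and the ball are treated together.

\begin{Proposition}
In the free-space model, $g_l\in L^1(0,+\infty)$ and
\begin{equation}\label{eq:Rfree}
f_{n,l}=-\sqrt2\int_0^{+\infty}g_l(t)\sin(\lambda_nt)\,dt,\qquad n\in\N_+.
\end{equation}
\end{Proposition}

\begin{proof}
Let $|x|\le1$ and $t\ge3$. The solution formulae of Kirchhoff and Poisson \cite[\S2.4.1]{Evans}, extended from $f\in C_c^\infty(\Omega)$ by density, give
\[
p(x,t)=0\quad(d=3),\qquad
p(x,t)=\frac1{2\pi}\,\partial_t\int_\Omega\frac{f(y)\,dy}{\sqrt{t^2-|x-y|^2}}\quad(d=2).
\]
Hence $p$ and $\partial_tp$ are $O(t^{-2})$ on $\overline\Omega$. As $t\mapsto p(\cdot,t)$ is continuous in $H^1(\R^d)$, the function $g_l$ is continuous, and therefore integrable.

Set $u(t)=(p(\cdot,t),\varphi_{n,l})_{L^2(\Omega)}$. The weak form of the wave equation, Green's formula and \eqref{eq:trace} give
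\[
u''=-(\nabla p,\nabla\varphi_{n,l})_{L^2(\Omega)}=-\lambda_n^2u-\sqrt2\,\lambda_ng_l,
\]
so that
\[
\bigl(u'\sin(\lambda_nt)-\lambda_nu\cos(\lambda_nt)\bigr)'=-\sqrt2\,\lambda_n\,g_l\sin(\lambda_nt).
\]
Integrate over $(0,+\infty)$, using that $u(0)=f_{n,l}$ and that $u$ and $u'$ vanish at infinity.
\end{proof}

\section{Bounded domain model for PAT}\label{sec:bounded}

In this model $p=\sum_{n,l}f_{n,l}\cos(\lambda_nt)\varphi_{n,l}$. We begin with an integration by parts. It gives a meaning to the data, and it will also yield the stability in the disk and the ball. Let $\Sigma=\partial\Omega$ for these two domains, and let $\Sigma$ be the union of the sides $x_1=1$ and $x_2=1$ for the square. Thus $x\cdot\nu=1$ on $\Sigma$ and $x\cdot\nu=0$ on the rest of $\partial\Omega$. Let $r_\Omega=\max_{\overline\Omega}|x|$, which equals $1$ or $\sqrt2$.

\begin{Lemma}\label{lem:rellich}
If $f$ is a finite linear combination of eigenfunctions and $E=\|\nabla f\|^2_{L^2(\Omega)}$, then
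\begin{equation}\label{eq:rellich}
(T-r_\Omega)E\le\|\partial_\nu p\|^2_{L^2(\Sigma\times(0,T))}\le(T+r_\Omega)E.
\end{equation}
\end{Lemma}

\begin{proof}
We may take $f$ real. With norms and scalar products in $L^2(\Omega)$, we have $\|\partial_tp\|^2+\|\nabla p\|^2=E$ at all times. For a smooth real $v$ vanishing on $\partial\Omega$, set $Mv=x\cdot\nabla v+\frac{d-1}2v$. The divergence theorem and the identity $\nabla v=(\partial_\nu v)\nu$ on $\partial\Omega$ give
\[
2(v,x\cdot\nabla v)=-d\|v\|^2,\qquad
2(\Delta v,x\cdot\nabla v)=\|\partial_\nu v\|^2_{L^2(\Sigma)}+(d-2)\|\nabla v\|^2.
\]
Therefore $X(t)=2(\partial_tp,Mp)$ satisfies
\[
X'=2(\Delta p,Mp)+2(\partial_tp,M\partial_tp)=\|\partial_\nu p\|^2_{L^2(\Sigma)}-E.
\]
Moreover $\|Mp\|^2=\|x\cdot\nabla p\|^2-\frac{d^2-1}4\|p\|^2\le r_\Omega^2\|\nabla p\|^2$, whence $|X|\le r_\Omega E$. Since $X(0)=0$, integration over $(0,T)$ gives \eqref{eq:rellich}.
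\end{proof}

As usual, the upper bound defines $\partial_\nu p$ on $\Sigma\times(0,T)$ for every $f\in H_0^1(\Omega)$ by continuity, and \eqref{eq:rellich} remains true. The eigenfunction expansion of $f$ converges in $H^1_0(\Omega)$, so \eqref{eq:trace} gives
\begin{equation}\label{eq:series}
g_l(t)=\sum_nc_nf_{n,l}\cos(\lambda_nt)\qquad\text{in }L^2(0,T).
\end{equation}

Both reconstruction formulae will come from Euler's Beta integral. Writing $\alpha!=\int_0^\infty s^\alpha e^{-s}ds$, it reads
\begin{equation}\label{eq:beta}
\int_0^y(y^2-t^2)^\alpha\frac{t^{2j}}{(2j)!}\,dt=\frac{\sqrt\pi\;\alpha!\;y^{2\alpha+2j+1}}{2^{2j+1}\,j!\,(\alpha+j+\frac12)!},\qquad\alpha>-1,\ j=0,1,2,\dots
\end{equation}

\subsection{2D disk and 3D ball}
Consider the Poisson operator
\[
\cP h(r)=\frac{r^\mu}{2^{\mu-1}\sqrt\pi\,(\mu-\frac12)!}\int_0^1(1-s^2)^{\mu-\frac12}\,h(rs)\,ds,\qquad0<r<1.
\]
It is bounded on $L^2(0,1)$, because $\|h(s\,\cdot)\|_{L^2(0,1)}\le s^{-1/2}\|h\|_{L^2(0,1)}$ and $s^{-1/2}(1-s^2)^{\mu-1/2}$ is integrable.

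\begin{Proposition}
For $T\ge1$ and every $l$,
\begin{equation}\label{eq:Rball}
f_{n,l}=\frac{\sqrt2\,\lambda_n^{\mu-1}}{J_\mu'(\lambda_n)^2}\int_0^1\cP g_l(r)\,J_\mu(\lambda_nr)\,r\,dr,\qquad n\in\N_+,
\end{equation}
and
\begin{equation}\label{eq:stabball}
\frac{T-1}2\,\|a\|_{\ell^2}^2\le\Bigl\|\sum_na_n\cos(\lambda_n\cdot)\Bigr\|^2_{L^2(0,T)}\le\frac{T+1}2\,\|a\|_{\ell^2}^2,\qquad a\in\ell^2.
\end{equation}
\end{Proposition}

\begin{proof}
Expanding the cosine and using \eqref{eq:beta} with $y=1$ and $\alpha=\mu-\frac12$, we find for $\lambda>0$
\[
\cP[\cos(\lambda\cdot)](r)=\Bigl(\frac r2\Bigr)^\mu\sum_{j\ge0}\frac{(-1)^j(\lambda r/2)^{2j}}{j!\,(\mu+j)!}=\lambda^{-\mu}J_\mu(\lambda r).
\]
Hence \eqref{eq:series} becomes
\[
\cP g_l(r)=\sum_n\sqrt2\,\lambda_n^{1-\mu}f_{n,l}\,J_\mu(\lambda_nr)\qquad\text{in }L^2(0,1).
\]
The orthonormality of the $\varphi_{n,l}$ says that $\int_0^1J_\mu(\lambda_nr)J_\mu(\lambda_kr)\,r\,dr=\frac12J'_\mu(\lambda_n)^2\delta_{nk}$, and \eqref{eq:Rball} follows.

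Inequality \eqref{eq:stabball} is \eqref{eq:rellich} for the initial pressure $\sum_n(a_n/c_n)\varphi_{n,l}$, for which $E=\frac12\|a\|_{\ell^2}^2$ and $\partial_\nu p=\Phi_l\sum_na_n\cos(\lambda_nt)$.
\end{proof}

The choice $a_n=c_nf_{n,l}$ gives the first stability estimate of Theorem~\ref{thm:main}.

\begin{Remark}
For $T>1$, \eqref{eq:stabball} is the uniform Riesz sequence property of \cite[\S\S3.1--3.2]{ACS}. Our constant $\frac2{T-1}$ is smaller than the constants $\frac{2\pi T^2}{T^2-1.018}$ (disk) and $\frac{2\pi T^2}{T^2-1}$ (ball) obtained there. Formula \eqref{eq:Rball} is meant for exact data. For noisy data, let $Aa=\sum_na_n\cos(\lambda_n\cdot)$. By \eqref{eq:stabball} we have $\|I-\frac2TA^*A\|\le\frac1T$. The least squares inverse of $A$, which is the map used in \cite{ACS}, is therefore the geometric series $\sum_{j\ge0}(I-\frac2TA^*A)^j\frac2TA^*$, and its norm is at most $\sqrt{2/(T-1)}$ for all $l$.
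\end{Remark}

\subsection{2D square: one side}
Set $m=\pi l$ and
\[
\cQ h(y)=\int_0^yw(y,t)\,h(t)\,dt,\qquad
w(y,t)=I_0\bigl(m\sqrt{y^2-t^2}\bigr)=\sum_{k\ge0}\frac{m^{2k}(y^2-t^2)^k}{4^k\,k!^2}.
\]
The kernel is smooth, so $\cQ$ is bounded on $L^2(0,1)$.

\begin{Proposition}
For $T\ge1$ and every $l$,
\begin{equation}\label{eq:Rsquare}
f_{n,l}=(-1)^n\sqrt2\int_0^1\cQ g_l(y)\sin(n\pi y)\,dy,\qquad n\in\N_+,
\end{equation}
and, for $a\in\ell^2$,
\begin{equation}\label{eq:stabsquare}
\frac{\|a\|_{\ell^2}^2}{2\cosh^2m}\le\Bigl\|\sum_na_n\cos(\lambda_n\cdot)\Bigr\|^2_{L^2(0,T)}\le\frac{(T+\sqrt2)(1+l^2)}2\,\|a\|_{\ell^2}^2.
\end{equation}
\end{Proposition}

\begin{proof}
Since $(N+\frac12)!=\sqrt\pi\,(2N+1)!/(2^{2N+1}N!)$, identity \eqref{eq:beta} with $\alpha=k$ reads
\[
\int_0^y\frac{(y^2-t^2)^k}{4^k\,k!^2}\,\frac{t^{2j}}{(2j)!}\,dt=\binom Nj\frac{y^{2N+1}}{(2N+1)!},\qquad N=j+k.
\]
Multiply by $m^{2k}(-\lambda^2)^j$ and sum over $j$ and $k$. The series converge absolutely, and the binomial theorem gives, for $\lambda\in\R$,
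\begin{equation}\label{eq:sonine}
\cQ[\cos(\lambda\cdot)](y)=\sum_{N\ge0}\frac{(m^2-\lambda^2)^Ny^{2N+1}}{(2N+1)!}=\frac{\sin\bigl(y\sqrt{\lambda^2-m^2}\bigr)}{\sqrt{\lambda^2-m^2}}.
\end{equation}
As $\lambda_n^2-m^2=(n\pi)^2$, the series \eqref{eq:series} becomes
\[
\cQ g_l(y)=\sum_n(-1)^nf_{n,l}\,\sqrt2\sin(n\pi y)\qquad\text{in }L^2(0,1),
\]
which proves \eqref{eq:Rsquare}.

For the stability, consider $\cD h(y)=(\cQ h)'(y)=h(y)+\int_0^y\partial_yw(y,t)h(t)\,dt$. By \eqref{eq:sonine},
\begin{equation}\label{eq:D}
\cD[\cos(\lambda\cdot)](y)=\cos\bigl(y\sqrt{\lambda^2-m^2}\bigr).
\end{equation}
The kernel $\partial_yw$ is nonnegative for $0\le t\le y\le1$. By \eqref{eq:D} with $\lambda=0$, and since $4^kk!^2\ge(2k)!$,
\[
\int_0^y\partial_yw\,dt=\cosh(my)-1,\qquad\int_t^1\partial_yw\,dy=w(1,t)-1\le\cosh m-1.
\]
Schur's test gives $\|\cD\|\le1+(\cosh m-1)=\cosh m$ on $L^2(0,1)$. Now $\cD$ maps $\sum_na_n\cos(\lambda_nt)$ to $\sum_na_n\cos(n\pi y)$, whose squared norm is $\frac12\|a\|^2_{\ell^2}$. This proves the lower bound. The upper bound is \eqref{eq:rellich} for the initial pressure $\sum_n(a_n/c_n)\varphi_{n,l}$, for which $E=\sum_n\frac{n^2+l^2}{2n^2}|a_n|^2$.
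\end{proof}

Inequality \eqref{eq:stabsquare} is the Riesz sequence property of \cite[Proposition~3.3]{ACS}, with explicit constants. With $T=1$ and $a_n=c_nf_{n,l}$, it gives the second stability estimate of Theorem~\ref{thm:main}. The lower bound must degenerate as $l\to+\infty$, as one sees by taking $a=(1,-1,0,\dots)$, since $\lambda_2-\lambda_1\to0$.

\subsection{2D square: two sides}
Let $\Gamma=\Sigma$. The functions $\sqrt2\sin(l\pi x_2)$ on the side $x_1=1$ and $\sqrt2\sin(l\pi x_1)$ on the side $x_2=1$, each extended by zero to the other side, form an orthonormal basis of $L^2(\Gamma)$. Exchanging $x_1$ and $x_2$ exchanges the two sides and turns $f_{n,l}$ into $f_{l,n}$. Thus \eqref{eq:Rsquare}, applied to the $l$th signal from the side $x_2=1$, returns $(f_{l,n})_n$. The proof of Theorem~\ref{thm:main} is complete.\qed

\section{Conclusions}\label{sec:conclusions}
The reduction of CS PAT to undersampled Fourier measurements follows from integration by parts, the Beta integral and the orthogonality of the eigenfunctions. We end with two comments on its scope.
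\begin{itemize}
\item The condition $T\ge1$ cannot be weakened. If $T<1$, take a nonzero $f=h(r)\Phi_l(\omega)$ supported in $r<1-T$, or $f=h(x_1)\sin(l\pi x_2)$ supported in $x_1<1-T$. Finite speed of propagation gives $g_l=0$ on $[0,T]$, although $(f_{n,l})_n\neq0$.
\item Like the original proof, ours depends on the separation of variables in \eqref{eq:trace}. It does not address general domains, nor the number of sensors needed to recover a sparse $f$.
\end{itemize}

\appendix
\section{Complements}\label{app}

Nothing in this appendix is used in the proof of Theorem~\ref{thm:main}.

\subsection{The second free-space formula}
Besides \eqref{eq:Rfree}, Theorems~2.3 and~2.5 of \cite{ACS} contain the following alternative. We obtain it from a known Hankel function identity (see \cite{Kunyansky}), whose proof we include.

\begin{Proposition}
In the free-space model, let $\hat g_l(\rho)=2\int_0^{+\infty}g_l(t)\cos(2\pi\rho t)\,dt$. Then
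\[
f_{n,l}=\frac{(\hat g_l)'(\lambda_n/2\pi)}{\sqrt2\,\pi^2\lambda_nJ_\mu'(\lambda_n)^2}.
\]
\end{Proposition}

\begin{proof}
For $\operatorname{Re}k>0$, the function $\psi_k(r\omega)=r^{1-d/2}J_\mu(kr)\overline{\Phi_l(\omega)}$ is a smooth solution of $(\Delta+k^2)\psi_k=0$. Put $F(k)=\int_\Omega f\psi_k$, so that $F(\lambda_n)=J'_\mu(\lambda_n)f_{n,l}/\sqrt2$. It suffices to show that
\begin{equation}\label{eq:hankel}
\hat g_l(k/2\pi)=\pi kJ_\mu(k)F(k),\qquad k>0,
\end{equation}
and to differentiate at $k=\lambda_n$. By linearity, we may take $f$ and the harmonic $\Phi_l$ real.

Let $\operatorname{Re}k>0$ and $\operatorname{Im}k>0$. Then $U=\int_0^{+\infty}e^{ikt}p(\cdot,t)\,dt\in H^1(\R^d)$ solves $(\Delta+k^2)U=ikf$, so $U\in H^2(\R^d)$. For $r>1$, the function $V(r)=r^{d/2-1}\int_{\mathbb S^{d-1}}U(r\omega)\Phi_l(\omega)\,d\sigma$ lies in $L^2(r\,dr)$ and solves $V''+V'/r+(k^2-\mu^2/r^2)V=0$. Of the Hankel functions, $H=H^{(1)}_\mu$ decays exponentially along the ray $kr$, while $H^{(2)}_\mu$ grows exponentially. Hence $V(r)=\beta H(kr)$ for some constant $\beta$. Green's formula in $\Omega$ and the Wronskian $(J_\mu H'-J_\mu'H)(k)=2i/(\pi k)$ \cite{Watson} give
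\[
ikF(k)=J_\mu(k)V'(1)-kJ_\mu'(k)V(1)=2i\beta/\pi.
\]
Thus $\int_0^{+\infty}e^{ikt}g_l(t)\,dt=V(1)=\frac\pi2kH(k)F(k)$. As $g_l\in L^1$, this extends by continuity to $k>0$, where $\operatorname{Re}H=J_\mu$. Its real part is \eqref{eq:hankel}.
\end{proof}

\subsection{Longer measuring times in the square}
Part 1 below implies \cite[Proposition~3.5]{ACS}, and its proof is Ingham's argument \cite{Ingham}. Part 2, with $a_n=c_nf_{n,l}$, implies the bound $\sum_{n\ge l}|f_{n,l}|^2\le C\|g_l\|^2_{L^2(0,T)}$ with $C$ and $T$ independent of $l$, which was conjectured in \cite[\S3.4]{ACS} for measurements on two sides. Its proof damps \eqref{eq:D} by a band-limited multiplier, a standard device in the moment method; see \cite{AM} for related estimates. The constants are not optimised.

\begin{Proposition}
Let $\lambda_n=\pi\sqrt{n^2+l^2}$, $a\in\ell^2$ and $h=\sum_na_n\cos(\lambda_n\cdot)$.
\begin{enumerate}
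\item If $\theta=(\sqrt{l^2+4}+\sqrt{l^2+1})/(3T)<1$, then $\|a\|_{\ell^2}^2\le\frac{\pi}{T(1-\theta^2)}\|h\|^2_{L^2(0,T)}$.
\item For every $l$, we have $\sum_{n\ge l}|a_n|^2\le720\,\|h\|^2_{L^2(0,14)}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By the upper bound in \eqref{eq:stabsquare}, it is enough to consider finite sums.

1. By convexity of $n\mapsto\lambda_n$, the numbers $\pm\lambda_n$ are at least $\lambda_2-\lambda_1=\pi/(\theta T)$ apart. The function
\[
W(s)=\int_{-T}^T\cos\Bigl(\frac{\pi t}{2T}\Bigr)e^{ist}\,dt=\frac{4T}\pi\,\frac{\cos(Ts)}{1-(2Ts/\pi)^2}
\]
satisfies $|W(s)|\le W(0)\theta^2/(4j^2-1)$ for $|s|\ge j\pi/(\theta T)$, $j\in\N_+$. Expand $|h|^2$ in exponentials and bound the off-diagonal terms by using $2|a_na_k|\le|a_n|^2+|a_k|^2$ and $2\sum_{j\ge1}(4j^2-1)^{-1}=1$. This gives
\[
2\|h\|^2_{L^2(0,T)}\ge\int_{-T}^T\cos\Bigl(\frac{\pi t}{2T}\Bigr)|h|^2\,dt\ge\frac{4T}\pi(1-\theta^2)\,\frac{\|a\|_{\ell^2}^2}2.
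\]

2. Let $\eta(s)$ be the probability density on $\R$ proportional to $\bigl(\frac{\sin(6s/l)}{6s/l}\bigr)^{2l}$. Since $\frac{\sin u}u\ge\frac56$ on $(0,1]$,
\[
\int_{|s|\ge l}\eta\le\Bigl(\frac65\Bigr)^{2l}\int_6^{+\infty}u^{-2l}\,du\le6\cdot25^{-l}\le6e^{-m},\qquad m=\pi l.
\]
The even function $\chi=1-\eta*\mathbf 1_{[-\sqrt2m,\sqrt2m]}$ takes values in $[0,1]$. It is at least $\frac12$ for $|\lambda|\ge\sqrt2m$. It is at most $6e^{-m}$ for $|\lambda|\le m$, because $(\sqrt2-1)m\ge l$. Therefore, for $y\in[0,1]$, the function
\[
b_y(\lambda)=\chi(\lambda)\cos\bigl(y\sqrt{\lambda^2-m^2}\bigr)
\]
satisfies $|b_y|\le6$ on $\R$. Its two factors are Fourier transforms, with kernel $e^{-i\lambda t}$, of finite even measures supported in $[-12,12]$ and, by \eqref{eq:D}, in $[-1,1]$. Convolve $h\mathbf 1_{[-14,14]}$ with both measures. On $[-1,1]$ the result equals $\sum_nb_y(\lambda_n)a_n\cos(\lambda_nt)$, so Plancherel's theorem gives
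\[
\int_0^1\Bigl|\sum_n\chi(\lambda_n)\,a_n\cos(n\pi y)\cos(\lambda_nt)\Bigr|^2dt\le36\,\|h\|^2_{L^2(0,14)}.
\]
Now integrate over $y\in(0,1)$. We have $\int_0^1\cos^2(\lambda_nt)\,dt\ge\frac12-\frac1{4\lambda_n}\ge\frac25$ for all $n$, and $\chi(\lambda_n)\ge\frac12$ for $n\ge l$. By orthogonality in $y$, the left-hand side is then at least $\frac1{20}\sum_{n\ge l}|a_n|^2$.
\end{proof}

\end{document}
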